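\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\s}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\opU}{\mathbf{U}}
\newcommand{\opV}{\mathbf{V}}
\newcommand{\opA}{\mathbf{A}}
\newcommand{\opR}{\mathbf{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dec}{dec}

\title{Sorting permutations with many passes through a stack\\ and $D_8$ symmetries}
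\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
We study the operators made of any number of passes through a stack, with a symmetry of the square applied between consecutive passes. Without symmetries, $n-1$ passes are needed to sort all permutations of size $n$. We prove that fewer than $16\sqrt n$ passes suffice if reversals and quarter turns are used. This is optimal up to a constant factor, even when the symmetries may depend on the input. We also construct an operator with $k$ passes, using only reverse and complement, that sorts at least $2^{(k^{1/3}/3-2)n}$ permutations of size $n$ for all large $n$. Without symmetries, $k$ passes sort at most $(k+1)^{2n}$.

\smallskip
\textbf{R\'esum\'e.}
Nous montrons que moins de $16\sqrt n$ passages dans une pile, entrecoup\'es de sym\'etries du carr\'e bien choisies, suffisent \`a trier toutes les permutations de taille $n$, et que cet ordre de grandeur est optimal. Nous construisons aussi des op\'erateurs \`a $k$ passages pour lesquels le taux de croissance des permutations tri\'ees d\'epasse toute puissance de $k$.
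\end{quote}

\section{Introduction}

\subsection{Permutations, diagrams and symmetries}

We write a permutation $\pi\in\sym_n$ as the word $\pi_1\pi_2\ldots\pi_n$, and we draw it as its \emph{diagram}, the set of dots $(i,\pi_i)$. All our words have distinct integer entries. A \emph{subword} is a subsequence, and a \emph{factor} is a subword that occupies consecutive indices.

The \emph{reverse} $\rr$ reads a permutation from right to left, the \emph{complement} $\cc$ replaces each value $v$ by $n+1-v$, and the \emph{inverse} $\ii$ exchanges indices and values. On diagrams these maps are reflections, and they generate the dihedral group $D_8$. We write $\qq=\rr\circ\ii$; this is a rotation by a quarter turn.

We denote by $\des(\pi)$ the number of indices $i$ with $\pi_i>\pi_{i+1}$, and we set $\ides(\pi)=\des(\ii(\pi))$. Thus $\ides(\pi)$ counts the values $v$ such that $v+1$ precedes $v$ in $\pi$. A \emph{block} is a nonempty factor of the form $v,v+1,\ldots,v+\ell$. We say that $\sigma$ is an \emph{inflation} of $\tau$ when $\sigma$ is obtained by replacing each dot of $\tau$ by a block. In this article, blocks are always increasing. An inflation of an inflation of $\tau$ is an inflation of $\tau$, and the inflations of $1$ are the identity permutations.

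\begin{example}
The permutation $\sigma=5612374$ is an inflation of $3142$, with blocks $56$, $123$, $7$ and $4$. It has $\des(\sigma)=2$ and $\ides(\sigma)=1$.
\end{example}

\subsection{Sorting operators built from a stack}

The \emph{stack sorting operator} $\s$ of \cite{Knuth} and \cite{West90} reads a word from left to right. When an entry $z$ is read, all entries of the stack that are smaller than $z$ are popped to the output, in increasing order, and then $z$ is pushed. When the input is exhausted, the stack is emptied, again in increasing order. One application of $\s$ is called a \emph{pass}. The operator $\T=\s\circ\rr$ is known as \emph{tack sort} or \emph{revstack sort}.

By an \emph{operator with $k$ passes} we mean a composition
\[
\opA=\s\circ\alpha_{k-1}\circ\s\circ\cdots\circ\s\circ\alpha_1\circ\s,
\qquad \alpha_1,\ldots,\alpha_{k-1}\in D_8 .
\]
We call $\alpha_1,\ldots,\alpha_{k-1}$ the symmetries of $\opA$. We say that $\opA$ \emph{sorts} $\pi\in\sym_n$ if $\opA(\pi)=12\ldots n$, and we write $\Id_n(\opA)$ for the set of such $\pi$. The input of a pass is determined by its output and by its sequence of $n$ pushes and $n$ pops. Hence
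\begin{equation}\label{eq:trivial}
|\Id_n(\opA)|\le 4^{kn}.
\end{equation}

\subsection{Permutations sorted by the composition of many sorting operators}

One pass sorts the permutations avoiding $231$, which are counted by the Catalan numbers \citep{Knuth}. The permutations sorted by $\s\circ\s$ were characterized by \cite{West90} and counted by \cite{Zeil}. \cite{BG} completed the enumeration for all operators with two passes. They showed that $\s\circ\rr\circ\s$ sorts as many permutations as $\s\circ\s$, and that $\s\circ\ii\circ\s$ gives the Baxter numbers. The operator $\s\circ\cc\circ\s$ sorts no more than a single pass does.

Their work raises the question of how much can be sorted by longer compositions of $\s$ and symmetries, a question stated explicitly by \cite{Bouvel}. The results that we know of for many passes concern $\s$ and $\rr$ only. \cite{AB} proved that $\s\circ\opA$ and $\s\circ\rr\circ\opA$ sort equally many permutations whenever $\opA$ is a composition of $\s$ and $\rr$. \cite{Dukes} studied the powers of $\T$, prompted by a conjecture of Steingr\'imsson that compares them with the powers of $\s$. In the worst case, both $\s$ and $\T$ must be iterated $n-1$ times \citep{West90,Dukes}, and the number of iterations of $\s$ is linear even on average \citep{DefAverage,Zhang}. For fixed $k$, one has
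\begin{equation}\label{eq:plain}
(\sqrt k+1)^2\le\lim_{n\to\infty}|\Id_n(\s^k)|^{1/n}
\qquad\text{and}\qquad
|\Id_n(\s^k)|\le (k+1)^{2n};
\end{equation}
see \cite{DefCounting} for the first bound and \citet[Theorem 3.4]{Bona} for the second.

We show that symmetries change the order of magnitude of both measures of sorting power. Our first result determines, up to a constant factor, the number of passes needed to sort all permutations. The bound \eqref{eq:trivial} and the results above only place this number between $\Omega(\log n)$ and $n-1$.

\begin{thm}\label{thm:time}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item There is an operator with fewer than $16\sqrt n$ passes, all of whose symmetries are $\rr$ or $\qq$, that sorts every permutation of $\sym_n$.
\item There is a permutation of $\sym_n$ that is sorted by no operator with fewer than $\lfloor\sqrt n\rfloor-1$ passes.
\end{enumerate}
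\end{thm}

The operator in $(i)$ is explicit and depends only on $n$, while $(ii)$ applies even if the symmetries are chosen with full knowledge of the input. The gain over plain stack sorting requires symmetries that exchange indices with values, and also symmetries that exchange increasing with decreasing:

\begin{prop}\label{prop:linear}
Let $G$ be the subgroup of $D_8$ generated by $\rr$ and $\cc$, or the subgroup generated by $\ii$ and $\rr\circ\cc$. For every $n\geq 2$, some permutation of $\sym_n$ is sorted by no operator with symmetries in $G$ and fewer than $\lfloor n/2\rfloor-1$ passes.
\end{prop}

Our second result is enumerative. In contrast with \eqref{eq:plain}, the growth rate of the sorted permutations need not be bounded by any polynomial in the number of passes. Nearly all the symmetries of our operator are complements, although the complement is useless between two passes.

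\begin{thm}\label{thm:growth}
For every $k\ge1$, there is an operator $\opA$ with $k$ passes, all of whose symmetries are $\rr$ or $\cc$, such that for all sufficiently large $n$,
\[
|\Id_n(\opA)|\ge 2^{\left(\frac13k^{1/3}-2\right)n}.
\]
\end{thm}

Section~\ref{sec:pass} collects three properties of a single pass. Section~\ref{sec:upper} proves Theorem~\ref{thm:time}$(i)$, and Section~\ref{sec:lower} proves Theorem~\ref{thm:time}$(ii)$ and Proposition~\ref{prop:linear}. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}. The proofs do not rely on any of the results quoted above.

\section{One pass through a stack}\label{sec:pass}

\subsection{Relative order of the entries, and inflations}

The first part of the next lemma is classical \citep{West90}.

\begin{lem}\label{lem:order}
Let $x<y$ be entries of a word $w$.
\begin{enumerate}[(i)]
\item The entry $y$ precedes $x$ in $\s(w)$ if and only if $w$ has a subword $yzx$ with $z>y$.
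\item Suppose that $y=x+1$, that $y$ precedes $x$ in $w$, and that $x$ precedes $y$ in $\s(w)$. Then $xy$ is a factor of $\s(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
An entry stays in the stack until a larger entry is read or the input ends. If $x$ precedes $y$ in $w$, then $x$ is popped before $y$ is pushed. If $w$ has a subword $yzx$ with $z>y$, then $y$ is popped before $x$ is read. In the remaining case, $x$ is pushed while $y$ is in the stack, so $x$ leaves first. This proves $(i)$.

In the situation of $(ii)$, we are in this last case, and $x$ lies directly on $y$ in the stack. Any later entry that exceeds $x$ also exceeds $y$, so $y$ is popped immediately after $x$.
\end{proof}

\begin{lem}\label{lem:inflation}
If $\sigma$ is an inflation of $\tau$, then $\T(\sigma)$ is an inflation of $\T(\tau)$, and $\ii(\sigma)$ is an inflation of $\ii(\tau)$.
\end{lem}

\begin{proof}
The statement about $\ii$ is clear on diagrams. In $\rr(\sigma)$, each entry of $\rr(\tau)$ is replaced by a decreasing factor of consecutive values. Once the first entry of such a factor has been pushed, the others are pushed without any pop. Every later entry is either larger or smaller than the whole factor, so the factor is popped all at once, in increasing order. The factors therefore move through the stack exactly as the entries of $\rr(\tau)$ do, and they come out as blocks.
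\end{proof}

\subsection{Descents, peaks and basins}

An entry of a word is a \emph{descent top} if it is immediately followed by a smaller entry, an \emph{ascent top} if it is immediately preceded by a smaller entry, and a \emph{peak} if it is both.

\begin{defi}
Let $p=(p_1,\ldots,p_d)$, with $d\ge1$, be entries of a word $w$, listed from left to right. Place an extra entry $p_0=\infty$ before $w$ and an extra entry $p_{d+1}=\infty$ after $w$. For $0\le i\le d$, the \emph{basin} $B_i(w,p)$ is the set of entries that lie strictly between $p_i$ and $p_{i+1}$ and are smaller than both.
\end{defi}

Each descent of $\s(w)$ is caused by a peak of $w$. This correspondence is familiar from the study of preimages under $\s$ \citep{BM,DefPostorder}. What we need is its effect on basins.

\begin{lem}\label{lem:basin}
Let $y=(y_1,\ldots,y_d)$, with $d\ge1$, be descent tops of $\s(w)$, listed from left to right. Then there are peaks $p=(p_1,\ldots,p_d)$ of $w$, listed from left to right, such that:
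\begin{enumerate}[(i)]
\item $B_i(\s(w),y)\subseteq B_i(w,p)$ for $0\le i\le d$;
\item if equality holds in $(i)$ for some $i<d$, then $i\neq0$, $p_i<p_{i+1}$ and $y_i<y_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
When $y_i$ is popped, the entries left in the stack are larger than $y_i$. The next entry of the output is smaller, so it has not been pushed yet. Hence $y_i$ is popped upon reading some entry $p_i>y_i$, and it is the last entry popped before $p_i$ is pushed. In particular, $p_1,\ldots,p_d$ are distinct and appear in this order in $w$. Moreover,
\begin{equation}\label{eq:between}
\text{$y_i$ precedes $p_i$ in $w$, and all entries between them are smaller than $y_i$.}
\end{equation}
So $p_i$ is an ascent top of $w$. If $p_i$ were last in $w$, or were followed by a larger entry, it would be output right after $y_i$, which is not the case. Thus $p_i$ is a peak.

At the moment when $p_i$ is pushed, the output is the prefix of $\s(w)$ ending with $y_i$, and the stack contains nothing smaller than $p_i$. Therefore an entry $z<y_i$ precedes $y_i$ in $\s(w)$ if and only if it precedes $p_i$ in $w$. Since $y_i<p_i$ for $1\le i\le d$, this gives $(i)$.

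Suppose that equality holds for some $i<d$. Then $y_{i+1}\notin B_i(w,p)$, although $y_{i+1}$ precedes $p_{i+1}$ in $w$ and is smaller than $p_{i+1}$. It follows that $i\ne0$, and that either $y_{i+1}\ge p_i$, or $y_{i+1}$ precedes $p_i$ in $w$. In the second case $p_i$ lies between $y_{i+1}$ and $p_{i+1}$, so $p_i<y_{i+1}$ by \eqref{eq:between}. In both cases $y_i<p_i\le y_{i+1}<p_{i+1}$, which proves $(ii)$.
\end{proof}

\section{Sorting all permutations with $O(\sqrt n)$ passes}\label{sec:upper}

We use many passes of $\T$ to make $\des$ small, then take the inverse and do the same again. The result consists of few blocks, and from then on each block behaves as a single entry. The alternation between indices and values is reminiscent of the alternation between rows and columns in shearsort \citep{SSS}.

\subsection{Descents after many passes of $\T$}

A permutation of $\s^k(\sym_n)$ can have as many as $\lfloor(n-k)/2\rfloor$ descents \citep{DefDescents}. For $\T^k$, the number of descents is only $O(n/k)$. \cite{Dukes} traced one inversion backwards through the passes of $\T$ to obtain his zigzag patterns. We trace all the descents at once, and use basins to charge them to disjoint sets of entries.

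\begin{prop}\label{prop:descents}
Let $\pi\in\sym_n$ and $h\ge1$. If $\T^{2h}(\pi)$ has $d\ge1$ descents, then $(d+1)(h+1)\le n+1$.
\end{prop}

\begin{proof}
Let $\overline\s=\rr\circ\s\circ\rr$, so that $\T^2=\s\circ\overline\s$. Reversing all words in Lemma~\ref{lem:basin} gives its mirror version: ascent tops $y$ of $\overline\s(w)$ come from peaks $p$ of $w$, with the same inclusions of basins, and equality at an index $i>0$ implies $i\ne d$, $p_i>p_{i+1}$ and $y_i>y_{i+1}$.

Now let $w$ be any word, and let $y=(y_1,\ldots,y_d)$ be descent tops of $\T^2(w)$. Lemma~\ref{lem:basin} provides peaks $p$ of $\overline\s(w)$. These are ascent tops, so the mirror version provides peaks $p'$ of $w$, and
\[
B_i(\T^2(w),y)\subseteq B_i(\overline\s(w),p)\subseteq B_i(w,p')\qquad(0\le i\le d).
\]
For $i=0$ the first inclusion is strict, and for $i=d$ the second one is. For $0<i<d$, equality in the first implies $p_i<p_{i+1}$, while equality in the second implies $p_i>p_{i+1}$. So at least one inclusion is strict for every $i$.

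The peaks $p'$ are descent tops of $w$, so the argument can be repeated. Applying it $h$ times, starting from the descent tops of $\T^{2h}(\pi)$, we obtain $d$ peaks of $\pi$ whose $d+1$ basins each contain at least $h$ entries. The basins are disjoint and contain none of these $d$ peaks. Hence $n\ge d+(d+1)h$.
\end{proof}

\begin{lem}\label{lem:ides}
For every permutation $\pi$, we have $\ides(\T^2(\pi))\le\ides(\pi)$.
\end{lem}

\begin{proof}
We show that if $v$ precedes $v+1$ in $\pi$, then it also does in $\T^2(\pi)$. In $\rr(\pi)$, the entry $v+1$ precedes $v$. By Lemma~\ref{lem:order}$(ii)$, either $v+1$ precedes $v$ in $\T(\pi)$, or the two entries are adjacent in $\T(\pi)$. In neither case does $\rr(\T(\pi))$ have a subword $(v+1)\,z\,v$. By Lemma~\ref{lem:order}$(i)$, $v$ precedes $v+1$ in $\T^2(\pi)$.
\end{proof}

\begin{lem}\label{lem:cells}
Every permutation $\pi$ is an inflation of a permutation of size at most $(\des(\pi)+1)(\ides(\pi)+1)$.
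\end{lem}

\begin{proof}
Cut $\pi$ into $\des(\pi)+1$ increasing factors. Cut the set of values into $\ides(\pi)+1$ intervals, each of which appears in increasing order in $\pi$. Call \emph{cell} a nonempty intersection of one factor with one interval, and let $x<y$ belong to the same cell.

An entry located between $x$ and $y$ is in the same factor, so its value is between $x$ and $y$, and it belongs to the cell. An entry with value between $x$ and $y$ is in the same interval, so it is located between $x$ and $y$, and it also belongs to the cell. Hence every cell is a block.
\end{proof}

\subsection{The sorting operator}

For an integer $s\ge2$, define
\[
\opR_s=\T^{4s}\circ\ii\circ\T^{4s}=(\s\circ\rr)^{4s-1}\circ(\s\circ\qq)\circ(\s\circ\rr)^{4s}.
\]
This map uses $8s$ passes.

\begin{prop}\label{prop:round}
If $\sigma$ is an inflation of a permutation of size at most $s^2$, then $\opR_s(\sigma)$ is an inflation of a permutation of size at most $\lfloor s/2\rfloor^2$.
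\end{prop}

\begin{proof}
By Lemma~\ref{lem:inflation}, we may assume that $\sigma$ itself has size at most $s^2$. For every permutation $\tau$ of that size, Proposition~\ref{prop:descents} with $h=2s$ gives
\[
\des(\T^{4s}(\tau))+1\le\max\left(1,\frac{s^2+1}{2s+1}\right)\le\frac s2 .
\]
Let $\sigma'=\ii(\T^{4s}(\sigma))$, so that $\opR_s(\sigma)=\T^{4s}(\sigma')$. Taking $\tau=\sigma$, we get $\ides(\sigma')+1\le\lfloor s/2\rfloor$, and hence $\ides(\opR_s(\sigma))+1\le\lfloor s/2\rfloor$ by Lemma~\ref{lem:ides}. Taking $\tau=\sigma'$, we get $\des(\opR_s(\sigma))+1\le\lfloor s/2\rfloor$. We conclude with Lemma~\ref{lem:cells}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}$(i)$]
Let $s_0=\lceil\sqrt n\rceil$ and $s_{j+1}=\lfloor s_j/2\rfloor$, and let $m$ be the index such that $s_m=1$. By Proposition~\ref{prop:round}, the map $\opR_{s_{m-1}}\circ\cdots\circ\opR_{s_0}$ sends every permutation of $\sym_n$ to an inflation of $1$, that is, to the identity. Since $s_j\le2(s_j-s_{j+1})$, its number of passes is
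\[
8(s_0+\cdots+s_{m-1})\le16(s_0-1)<16\sqrt n .
\]
The reversal that precedes the first pass is a bijection of $\sym_n$, so it can be omitted.
\end{proof}

The dependence on $n$ can be removed. Apply the maps built for the sizes $4,4^2,4^3,\ldots$ one after the other. Since $\s\circ\rr$ and $\s\circ\qq$ fix the identity, this single infinite sequence of passes sorts every permutation of every size $n$ within $64\sqrt n$ passes.

\section{Sorting all permutations: lower bounds}\label{sec:lower}

We exhibit a configuration that is preserved by all symmetries, and that one pass can only erode at its border. It is modelled on the tilted grid, the standard extremal example for the Erd\H{o}s--Szekeres theorem.

\begin{defi}
An \emph{$(a,b)$-grid} in a permutation is a family of $ab$ entries $x_{i,j}$, for $1\le i\le a$ and $1\le j\le b$, with the following properties.
\begin{enumerate}[(G1)]
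\item Each \emph{column} $\{x_{i,1},\ldots,x_{i,b}\}$ occupies consecutive indices, column $i$ is to the left of column $i+1$, and the columns are all increasing or all decreasing.
\item Each \emph{row} $\{x_{1,j},\ldots,x_{a,j}\}$ occupies consecutive values, row $j$ is below row $j+1$, and the rows are all increasing or all decreasing.
\item The smallest axis-parallel rectangle containing these $ab$ dots contains no other dot.
\end{enumerate}
The grid is \emph{full} if its $ab$ values form an interval.
\end{defi}

The symmetries $\rr$ and $\cc$ send $(a,b)$-grids to $(a,b)$-grids and preserve fullness, while $\ii$ sends $(a,b)$-grids to $(b,a)$-grids. If $a,b\ge2$, then $x_{1,2}$ precedes the smaller entry $x_{2,1}$, so the identity contains no such grid.

\begin{example}
The permutation $147258369$ is a full $(3,3)$-grid. Its image under $\s$ is $142573689$, in which the factors $25$ and $36$ are the columns of a $(2,2)$-grid.
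\end{example}

\begin{lem}\label{lem:grid}
Let $a,b\ge2$. If $\pi$ contains an $(a,b)$-grid, then $\s(\pi)$ contains an $(a-1,b-1)$-grid. If $\pi$ contains a full $(a,b)$-grid, then $\s(\pi)$ contains a full $(a,b-1)$-grid.
\end{lem}

\begin{proof}
Let $t_i=x_{i,b}$ be the largest entry of column $i$, and let $C_i$ be the rest of this column. Call an entry of $\pi$ \emph{middle} if its value is at least the minimum of row $1$ and at most the maximum of row $b-1$. By (G3), a middle entry that belongs to no $C_i$ lies to the left or to the right of the whole grid. Reading $t_i$ removes all middle entries from the stack.

Suppose that the columns are increasing, and let $i\ge2$. No middle entry is read between $t_{i-1}$ and column $i$, so the stack contains no middle entry when column $i$ starts. Hence reading $x_{i,j+1}$ pops $x_{i,j}$ and nothing else if $j<b-1$, and reading $t_i$ pops $x_{i,b-1}$ first. So $C_2,\ldots,C_a$ are output in this order, each as an increasing factor. The middle entries read before $t_1$ are output before $C_2$, and those read after $t_a$ are output after $C_a$.

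Suppose that the columns are decreasing, and let $i\le a-1$. The entries of $C_i$ are pushed right after $t_i$, without any pop. The entries that follow, up to and including $t_{i+1}$, are not middle. So $C_i$ stays in the stack until one of them exceeds all middle entries, and it is then popped all at once. So $C_1,\ldots,C_{a-1}$ are output in this order, each as an increasing factor. The middle entries read before $t_1$ are output before $C_1$, and those read after $t_a$ are output after $C_{a-1}$.

In both cases we have found $a-1$ columns in $\s(\pi)$ that satisfy (G1) and (G3). Each of the rows $1,\ldots,b-1$ has lost its smallest or its largest entry, and its other entries have kept their order. So (G2) holds as well.

If the grid is full, every middle entry belongs to some $C_i$. The arguments above then also apply to $C_1$ in the first case, and to $C_a$ in the second case, where $C_a$ may be popped when the input ends. Thus $C_1,\ldots,C_a$ form a full $(a,b-1)$-grid in $\s(\pi)$.
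\end{proof}

Whenever $ab\le n$, some permutation of $\sym_n$ contains a full $(a,b)$-grid: list the entries $x_{i,j}=(j-1)a+i$ column by column, each column increasing, and append $ab+1,\ldots,n$.

\begin{proof}[Proof of Theorem~\ref{thm:time}$(ii)$]
Take a permutation containing an $(a,a)$-grid, with $a=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:grid}, its image under any operator with $k\le a-2$ passes contains an $(a-k,a-k)$-grid. So this image is not the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $b=\lfloor n/2\rfloor$, and consider an operator with $k\le b-2$ passes and symmetries in $G$.

If $G$ is generated by $\rr$ and $\cc$, take a permutation containing a full $(2,b)$-grid. By Lemma~\ref{lem:grid}, its image contains a full $(2,b-k)$-grid, so it is not the identity.

If $G$ is generated by $\ii$ and $\rr\circ\cc$, take a permutation containing two blocks of length $b$, the left one above the right one. The symmetries in $G$ preserve this property. During a pass, each entry of a block except the last is popped, alone, when the next entry is read. So a pass leaves two blocks in the same relative position, each shorter by one. After $k$ passes there is still an inversion.
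\end{proof}

\section{Permutations sorted with reverse and complement: enumerative result}\label{sec:growth}

We use two conjugates of $\s$, namely $\opU=\cc\circ\s\circ\cc$ and $\opV=\rr\circ\opU\circ\rr$. For entries $x<y$ of a permutation $w$, Lemma~\ref{lem:order}$(i)$ translates into:
\begin{align}
&\text{$x$ precedes $y$ in $\opU(w)$ if and only if $w$ has a subword $xzy$ with $z<x$;}\label{eq:U}\\
&\text{$y$ precedes $x$ in $\opV(w)$ if and only if $w$ has a subword $yzx$ with $z<x$.}\label{eq:V}
\end{align}

The plan is to merge long monotone runs along a tree, with all merges of the same level done simultaneously. Each merge distributes its runs into buckets delimited by splitters, as in samplesort \citep{FM}. The distribution is done by $\opU\circ\s$. Very small extra entries keep the buckets apart until $\opU\circ\opV$ removes them. We first describe these two steps as rewriting rules on a simpler object.

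\subsection{Trains and their rewriting rules}

\begin{defi}
A \emph{train} is a sequence $A=(A_1,\ldots,A_g)$ of disjoint nonempty finite sets of integers, called \emph{cars}, with a positive integer \emph{label} on each of the $g-1$ \emph{couplings} between consecutive cars. The union of the cars is the \emph{load}. There are two operations on trains.
\begin{itemize}
\item The \emph{shift} moves each $x\in A_i$ to car number $j$, where $j\ge i$ is the least index such that $j=g$ or $\max A_{j+1}>x$. All elements move simultaneously, and the labels do not change. The shift is \emph{allowed} if no car becomes empty.
\item The \emph{release} removes the couplings of label $1$, uniting the cars that they join, and decreases the other labels by $1$. It is \emph{allowed} if $\max A_i<\min A_{i+1}$ whenever the coupling between $A_i$ and $A_{i+1}$ has label $1$.
\end{itemize}
\end{defi}

For a finite set $X$, let $\inc(X)$ and $\dec(X)$ be the words listing $X$ in increasing and in decreasing order. Given a train $A$ and integers $\ell\ge1$ and $e\ge0$, we define a permutation $\pi(A,\ell,e)$ as follows.

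Let $\ell_1=\ell$, and for $i\ge2$ let $\ell_i$ be the label of the coupling to the left of $A_i$. Extend $A_i$ to a set $\widehat A_i$ by adding $\ell_i$ new elements, called its \emph{markers} of ranks $1,\ldots,\ell_i$. To the last car, add also $e$ new elements, called the \emph{waste}. Order all the elements so that
\[
\text{waste}<\text{markers of rank }1<\text{markers of rank }2<\cdots<\text{load},
\]
and so that markers of equal rank decrease from the first car to the last. Then $\pi(A,\ell,e)$ is the permutation order-isomorphic to $\dec(\widehat A_1)\cdots\dec(\widehat A_g)$.

\begin{lem}\label{lem:simulation}
Let $A$ be a train with $g$ cars.
\begin{enumerate}[(i)]
\item If the shift is allowed and yields $A'$, then $\opU\circ\s$ maps $\pi(A,\ell,e)$ to $\pi(A',\ell,e)$.
\item If $\ell\ge2$, and the release is allowed and yields $A'$, then $\opU\circ\opV$ maps $\pi(A,\ell,e)$ to $\pi(A',\ell-1,e+g)$.
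\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi=\pi(A,\ell,e)$.

$(i)$ When $\s$ is applied to $\pi$, pops occur only upon reading the first entry $\max A_{j+1}$ of a car, and at the end. So the output consists of $g$ increasing factors. An element of the load falls into the factor prescribed by the shift. A marker or a waste element of $\widehat A_i$ falls into the $i$-th factor, because it is smaller than the whole load. Thus $\s(\pi)=\inc(\widehat{A'_1})\cdots\inc(\widehat{A'_g})$.

The first entries of these factors decrease from left to right. So for $x<y$, a subword $xzy$ with $z<x$ exists exactly when $x$ is in an earlier factor than $y$. By \eqref{eq:U}, $\opU$ reverses each factor in place.

$(ii)$ Let $Z$ consist of the waste and the markers of rank $1$. These are the $e+g$ smallest entries, and they appear in decreasing order in $\pi$. By \eqref{eq:V}, $\opV(\pi)$ starts with $\inc(Z)$. For $x<y$ outside $Z$, a subword $yzx$ with $z<x$ exists exactly when $y$ is in an earlier car than $x$, since $z$ can then be taken to be the marker of rank $1$ of the car of $y$. Hence
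\[
\opV(\pi)=\inc(Z)\,\inc(\widehat A_1\setminus Z)\cdots\inc(\widehat A_g\setminus Z).
\]
A car with $\ell_i=1$ has no marker left. As the release is allowed, its factor continues the previous one increasingly. So $\opV(\pi)=\inc(Z)\inc(D_1)\cdots\inc(D_{g'})$, where $D_j$ consists of $A'_j$ and the remaining markers of the leftmost car united into $A'_j$.

The minima of the $D_j$ are markers of rank $2$, so they decrease from left to right, and $\opU$ reverses these factors as in $(i)$. No entry of $Z$ has a smaller entry to its right, so by \eqref{eq:U} the entries of $Z$ move to the end, in decreasing order. The result is $\dec(D_1)\cdots\dec(D_{g'})\dec(Z)$. This is $\pi(A',\ell-1,e+g)$, with $Z$ as the waste and all ranks lowered by $1$.
\end{proof}

\begin{example}
Let $A=(\{1,3,5\},\{2\},\{4\})$, with both labels equal to $1$. The shift yields $(\{1\},\{2,3\},\{4,5\})$, and the release then yields a single car. Starting from $\pi(A,2,0)$, the corresponding passes are
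\[
97543\,62\,81\xrightarrow{\ \s\ }345\,267\,189\xrightarrow{\ \opU\ }543\,762\,981\xrightarrow{\ \opV\ }123456789\xrightarrow{\ \opU\ }987654321 .
\]
\end{example}

\subsection{A recursive family of trains}

Fix an integer $f\ge1$. A \emph{stage} consists of $f$ shifts followed by one release. Let $K_0=1$ and $K_j=jf(K_{j-1}+1)$ for $j\ge1$.

\begin{defi}
A train is \emph{$j$-good} if its labels are at most $j$, all the operations of $j$ successive stages are allowed, and just before each of the $jf$ shifts the first car contains one of the $K_j$ largest elements of the load.
\end{defi}

After $j$ stages, a $j$-good train is a single car. A single car is unchanged by both operations, and is $j$-good for every $j\geq 0$.

\paragraph*{The construction.}
Let $j\ge1$, $m=jf$ and $K=K_{j-1}$. Cut a finite set $P$ of integers into nonempty consecutive pieces
\[
\{a_1\}<\cdots<\{a_m\}<E_1<\cdots<E_d<F_1<\cdots<F_m,\qquad\text{with } |F_i|=K+1\text{ for all }i.
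\]
The sets $E_1,\ldots,E_d,F_1,\ldots,F_m$ are the \emph{buckets}, and the minimum of a bucket is its \emph{splitter}. Give a \emph{colour} to each of the other elements of the buckets, subject to two rules:
\begin{itemize}
\item in each of $E_1,\ldots,E_d$, the colours belong to $\{1,\ldots,f\}$ and decrease as the elements increase;
\item in $F_i$, all colours are equal to $i$.
\end{itemize}
Let $X_i$ consist of $a_i$ and the elements of colour $i$. Its $K$ largest elements lie in $F_i$. For $i\le f$, choose any $(j-1)$-good train $A^{(i)}$ with load $X_i$. For $f<i\le m$, let $A^{(i)}$ be the single car $X_i$; these cars serve as a delay while $A^{(1)},\ldots,A^{(f)}$ go through their $j-1$ stages.

Form the train $A$ with load $P$ by concatenating $A^{(1)},\ldots,A^{(m)}$, followed by one car per bucket, in increasing order, containing only the splitter of that bucket. All the new couplings get the label $j$.

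\begin{prop}\label{prop:good}
The train $A$ is $j$-good.
\end{prop}

\begin{proof}
The labels of $A$ are at most $j$, and $j$ stages contain $m$ shifts. We prove by induction that all operations before the last release are allowed, and that whenever exactly $t$ shifts have been performed, and the last release has not, the train consists of the following parts, from left to right, joined by the new couplings:
\begin{enumerate}[(a)]
\item for $1\le i\le m-t$, the train obtained by applying the same operations to $A^{(i)}$ alone;
\item for $m-t<i\le m$, the car $\{a_i\}$;
\item for each bucket, a car containing its splitter and its elements of colour greater than $m-t$.
\end{enumerate}
This holds at the start.

Consider one of the first $j-1$ releases. The new couplings then have labels at least $2$, so they are kept. Moreover $t\le(j-1)f$, so the trains $A^{(1)},\ldots,A^{(f)}$ are all still in part (a). They are $(j-1)$-good, so the release is allowed and the description is preserved.

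Consider now shift number $t+1$, and let $u=m-t$. For every $i\le u$, the first car of the $i$-th train in (a) contains an element of $F_i$. Indeed, either this train is a single car, or the claim is part of its $(j-1)$-goodness. For $i<u$, all elements of $X_i$ are smaller than all elements of $F_{i+1}$, so none of them enters the next train. The shift therefore acts on each of the first $u-1$ trains as if it were alone.

The $u$-th train is the single car $X_u$. This is clear if $u>f$, and if $u\le f$ then $t\ge(j-1)f$, so $j-1$ stages have been completed. The element $a_u$ and the elements in parts (b) and (c) do not move, because each of them is smaller than everything in the later cars. Finally, let $x$ have colour $u$, and let $E$ be its bucket. Then $x$ exceeds all the $a_i$ and all elements of earlier buckets. It also exceeds the splitter of $E$ and the elements of $E$ of colour greater than $u$, which form the current car of $E$. It is smaller than the next splitter, if there is one. So $x$ moves to the car of $E$. No car becomes empty, and the description holds for $t+1$.

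After $m$ shifts, the cars are $\{a_1\},\ldots,\{a_m\},E_1,\ldots,E_d,F_1,\ldots,F_m$, so the last release is allowed. Before each shift, the first car contained an element of $F_1$, which is among the $m(K+1)=K_j$ largest elements of $P$.
\end{proof}

\subsection{Counting the sorted permutations}

\begin{prop}\label{prop:count}
Let $J\ge1$ and $f=J(J+1)$, and let
\[
\opA_J=\s\circ\big(\opU\circ\opV\circ(\opU\circ\s)^f\big)^J
=\s\circ\big((\cc\circ\s)\circ(\rr\circ\s)^2\circ(\cc\circ\s)^{2f-1}\big)^J .
\]
Then $\displaystyle\liminf_{n\to\infty}\frac1n\log_2|\Id_n(\opA_J)|\ge\frac{J-1}2$.
\end{prop}

\begin{proof}
The two expressions for $\opA_J$ agree because $\rr$ and $\cc$ are commuting involutions. Let $A$ be a $J$-good train and $e\geq 0$. By Lemma~\ref{lem:simulation}, $J$ applications of $\opU\circ\opV\circ(\opU\circ\s)^f$ map $\pi(A,J+1,e)$ to the permutation of a single car. That permutation is decreasing, so the last pass sorts it. Hence $\opA_J$ sorts $\pi(A,J+1,e)$, and it remains to produce many $J$-good trains.

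Let $M$ be a large integer; all asymptotics below are for $M\to\infty$ with $J$ fixed. For $0\le j\le J$, we define an integer $N_j$ and, on any load of size $N_j$, a family of $j$-good trains. We write $\gamma_j$ for the number of trains in this family. For $j=0$, we take $N_0=M$ and the single car.

For $j\ge1$, let $b_j=N_{j-1}-K_{j-1}-1$, and choose arbitrary subsets $I_1,\ldots,I_{b_j}$ of $\{1,\ldots,f\}$. Apply the construction with $d=2b_j$. Besides its splitter, the bucket $E_{2h-1}$ has one element of each colour in $I_h$, and the bucket $E_{2h}$ has one element of each colour in $\{1,\ldots,f\}\setminus I_h$. Then $|X_i|=1+b_j+K_{j-1}=N_{j-1}$ for all $i\le f$, and we choose each such $A^{(i)}$ in the family already defined. The load has size
\[
N_j=jf+(f+2)b_j+K_j=(f+2)N_{j-1}+O(1).
\]
In particular, all the $b_j$ are positive when $M$ is large. The trains obtained are $j$-good by Proposition~\ref{prop:good}.

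Cutting such a train at its couplings of label $j$ recovers the trains $A^{(i)}$ and the splitters, and therefore the sets $I_h$. So distinct choices give distinct trains. All these trains have the same sequence of car sizes and the same sequence of labels. Writing $L_j$ for the sum of the labels, we have $\gamma_0=1$, $L_0=0$, and
\[
\gamma_j=2^{fb_j}\gamma_{j-1}^{\,f},\qquad L_j=fL_{j-1}+j(2b_j+2jf-1).
\]
Let $\theta=f/(f+2)$. Both $N_{j-1}/N_j$ and $b_j/N_j$ tend to $1/(f+2)$. Using $1-2j/(f+2)\le\theta^j\le1$ and $f=J(J+1)$, we deduce from the recurrences that
\begin{align*}
\frac{\log_2\gamma_J}{N_J}&\longrightarrow\sum_{j=1}^J\theta^j\ \ge\ J-\frac{J(J+1)}{f+2}\ >\ J-1,\\
\frac{L_J}{N_J}&\longrightarrow\sum_{j=1}^J\theta^{J-j}\frac{2j}{f+2}\ \le\ \frac{J(J+1)}{f+2}\ <\ 1 .
\end{align*}

For fixed $e$, the $\gamma_J$ trains with load $\{1,\ldots,N_J\}$ give distinct permutations $\pi(A,J+1,e)$, because each car occupies the same indices in all of them. These permutations have size $N_J+L_J+J+1+e$. The number $N_J+L_J$ is an increasing affine function of $M$, so every large $n$ is such a size for some $M$ and some $e=O(1)$. For large $n$ we then have $n\le2N_J$ and $\log_2\gamma_J\ge(J-1)N_J$, and the result follows.
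\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $k<16$, the claimed bound is less than $1$, and $\T^{k-1}\circ\s$ sorts the identity. Otherwise, let $J=\lfloor(k/2)^{1/3}\rfloor-1\ge1$. The operator $\opA_J$ has
\[
J(2f+2)+1=2J^3+2J^2+2J+1\le2(J+1)^3\le k
\]
passes, and its symmetries are $\rr$ and $\cc$. Follow it by passes of $\T$, which fix the identity, until there are exactly $k$ passes. Proposition~\ref{prop:count} gives the theorem, because
\[
\frac{J-1}2\ge\frac{(k/2)^{1/3}-3}2>\frac{k^{1/3}}3-2. \qedhere
\]
\end{proof}

Unlike Theorem~\ref{thm:time}, Theorem~\ref{thm:growth} comes with no matching bound. The largest growth rate attainable with $k$ passes lies between $2^{\Omega(k^{1/3})}$ and the bound $4^k$ from \eqref{eq:trivial}, and we do not know whether it is exponential in $k$. Two questions about the number of passes also remain. Our lower bound uses a very special permutation, and we have not proved that a typical permutation needs $\Omega(\sqrt n)$ passes. Our upper bound uses a sequence of symmetries that is not periodic, and it would be interesting to know whether the powers of the single operator $\s\circ\qq$ already sort $\sym_n$ in $O(\sqrt n)$ passes.

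\begin{small}
\begin{thebibliography}{99}

\bibitem[Albert and Bouvel(2014)]{AB}
M.~Albert and M.~Bouvel.
\newblock Operators of equivalent sorting power and related Wilf-equivalences.
\newblock \emph{Electron. J. Combin.}, 21(4), 2014. arXiv:1402.2034.

\bibitem[B\'ona(2003)]{Bona}
M.~B\'ona.
\newblock A survey of stack-sorting disciplines.
\newblock \emph{Electron. J. Combin.}, 9(2), 2003.

\bibitem[Bousquet-M\'elou(2000)]{BM}
M.~Bousquet-M\'elou.
\newblock Sorted and/or sortable permutations.
\newblock \emph{Discrete Math.}, 225:25--50, 2000.

\bibitem[Bouvel(2013)]{Bouvel}
M.~Bouvel.
\newblock Operators of equivalent sorting power and related Wilf-equivalences.
\newblock Slides, S\'eminaire de combinatoire Philippe Flajolet, December 2013.

\bibitem[Bouvel and Guibert(2012)]{BG}
M.~Bouvel and O.~Guibert.
\newblock Enumeration of permutations sorted with two passes through a stack and $D_8$ symmetries.
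\newblock In \emph{FPSAC 2012, DMTCS proc. AR}, pages 757--768, 2012. See also arXiv:1210.5967.

\bibitem[Defant(2017)]{DefPostorder}
C.~Defant.
\newblock Postorder preimages.
\newblock \emph{Discrete Math. Theor. Comput. Sci.}, 19(1), 2017.

\bibitem[Defant(2019)]{DefDescents}
C.~Defant.
\newblock Descents in $t$-sorted permutations.
\newblock arXiv:1904.02613, 2019.

\bibitem[Defant(2020a)]{DefCounting}
C.~Defant.
\newblock Counting 3-stack-sortable permutations.
\newblock \emph{J. Combin. Theory Ser. A}, 172, 2020. arXiv:1903.09138.

\bibitem[Defant(2020b)]{DefAverage}
C.~Defant.
\newblock Fertility monotonicity and average complexity of the stack-sorting map.
\newblock arXiv:2003.05935, 2020.

\bibitem[Dukes(2014)]{Dukes}
M.~Dukes.
\newblock Revstack sort, zigzag patterns, descent polynomials of $t$-revstack sortable permutations, and Steingr\'imsson's sorting conjecture.
\newblock \emph{Electron. J. Combin.}, 21(2), 2014. arXiv:1404.1457.

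\bibitem[Frazer and McKellar(1970)]{FM}
W.~D. Frazer and A.~C. McKellar.
\newblock Samplesort: a sampling approach to minimal storage tree sorting.
\newblock \emph{J. ACM}, 17:496--507, 1970.

\bibitem[Knuth(1968)]{Knuth}
D.~E. Knuth.
\newblock \emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}.
\newblock Addison-Wesley, 1968.

\bibitem[Scherson et~al.(1986)]{SSS}
I.~D. Scherson, S.~Sen, and A.~Shamir.
\newblock Shear sort: a true two-dimensional sorting technique for VLSI networks.
\newblock In \emph{Proc. International Conference on Parallel Processing}, 1986.

\bibitem[West(1990)]{West90}
J.~West.
\newblock \emph{Permutations with forbidden subsequences and stack-sortable permutations}.
\newblock PhD thesis, Massachusetts Institute of Technology, 1990.

\bibitem[Zeilberger(1992)]{Zeil}
D.~Zeilberger.
\newblock A proof of Julian West's conjecture that the number of two-stack-sortable permutations of length $n$ is $2(3n)!/((n+1)!(2n+1)!)$.
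\newblock \emph{Discrete Math.}, 102:85--93, 1992.

\bibitem[Zhang(2026)]{Zhang}
J.~Zhang.
\newblock Asymptotics of the average stack-sorting depth.
\newblock arXiv:2606.24110, 2026.

\end{thebibliography}
\end{small}

\end{document}
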